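\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\EF}{EF}
\DeclareMathOperator{\tw}{tw}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}

\title{A Recognition Theorem for All Outer Automorphisms\\ of Torsion-Free Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feighn and Handel proved that a forward rotationless element of $\Out(F_n)$ is determined by its fixed points at infinity, its twist coordinates and its expansion factors. We remove the rotationless hypothesis and replace $F_n$ by an arbitrary non-elementary torsion-free hyperbolic group $G$. One further invariant is needed, a finite order permutation of lines. We also bound, in terms of $G$ alone, the number of orbits of attracting points and the least rotationless power. The recognition theorem is false for groups with torsion.
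\end{abstract}

\tableofcontents

\section{Introduction}

In Nielsen's approach to the mapping class group, a surface homeomorphism is studied through the action of the lifts of its iterates on the circle at infinity. The lifts with large fixed sets locate the pieces of the Thurston normal form. A mapping class that neither permutes nor rotates these pieces is then determined by two lists of numbers: the degrees of twisting about the reducing curves and the stretch factors of the pseudo-Anosov pieces.

Feighn and Handel \cite{FH} carried this picture over to the free group $F_n$. They associate to $\phi\in\Out(F_n)$ a set of \emph{principal automorphisms} $\Phi$, each with its set $\Fix_N(\Phi)\subset\partial F_n$ of non-repelling fixed points. Their Recognition Theorem \cite[Theorem~5.3]{FH} concerns \emph{forward rotationless} elements, those for which iteration produces no new principal automorphisms and no new points in their fixed sets. Two such elements are equal if they have the same attracting laminations and expansion factors, and if some bijection between their principal automorphisms preserves the sets $\Fix_N$ and the twist coordinates.

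Every element has a forward rotationless power, but passing to a power loses information. Guerch \cite[Corollary~1.2]{Gu1} extended the theorem to the finite index subgroup $\mathrm{IA}_n(\Z/3\Z)$ by proving that roots in that subgroup are unique. In another direction, Lyman \cite{Ly2} extended the train track machinery of \cite{FH} to free products. In this paper we prove a recognition theorem for every outer automorphism of every non-elementary torsion-free hyperbolic group $G$.

Here are the invariants; precise definitions are given in sections~\ref{s:principal} and~\ref{s:coordinates}. If $\Phi$ represents a positive power of $\phi\in\Out(G)$, let $S(\Phi)\subset\partial G$ be its set of non-repelling periodic points. This is a \emph{principal set} of $\phi$ if it has at least three points, or has two points that do not bound a birecurrent line. A \emph{principal line} is the $G$-orbit of an ordered pair of distinct points in a principal set. The permutation that $\phi$ induces on its principal lines is the \emph{rotation} of $\phi$, and $\phi$ is \emph{rotationless} if its rotation is trivial. Our first result shows that this is a finite amount of data.

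\vspace{.1in}
\noindent{\bf Theorem~\ref{t:finite}.} {\em There are constants $N_G$ and $K_G$ such that the following hold for all $\phi\in\Out(G)$.
\begin{enumerate}
\item There are at most $N_G$ orbits of principal sets, and at most $N_G$ orbits of attracting points in principal sets.
\item $\phi^{K_G}$ is rotationless.
\end{enumerate}}

For free groups this is contained in \cite{GJLL} and \cite{FH}. Item (1) answers, for torsion-free groups, a question of Levitt and Lustig \cite[Section~11]{LL2}; see Remark~\ref{r:LL}.

Let $\A(\phi)<\Out(G)$ be the group of all outer automorphisms that fix every principal line of $\phi$. An element of $\A(\phi)$ has an integral \emph{twist coordinate} at each pair of intersecting principal sets and a real \emph{expansion factor} at each attracting point of a principal set. Both are homomorphisms on $\A(\phi)$. Our main result is the following.

\vspace{.1in}
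\noindent{\bf Theorem~\ref{t:recognition} (Recognition Theorem).} {\em Let $G$ be a non-elementary torsion-free hyperbolic group and let $\phi,\psi\in\Out(G)$ be arbitrary. Suppose that
\begin{enumerate}
\item $\psi(\ell)=\phi(\ell)$ for each principal line $\ell$ of $\phi$, so that $\phi^{-1}\psi\in\A(\phi)$;
\item the twist coordinates of $\phi^{-1}\psi$ vanish; and
\item the expansion factors of $\phi^{-1}\psi$ vanish.
\end{enumerate}
Then $\phi=\psi$. Each hypothesis is equivalent to finitely many of its instances.}
\vspace{.1in}

Thus the outer automorphisms that act on the principal lines as $\phi$ does form a coset of a torsion-free abelian group, and twists and expansions are affine coordinates on this coset. If $\phi$ is rotationless then the identity serves as an origin, and (2) and (3) say that $\phi$ and $\psi$ have the same coordinates. For $G=F_n$ this contains the theorem of Feighn and Handel (Remark~\ref{r:FH}), and nothing has to be assumed about the principal sets or laminations of $\psi$.

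In general there is no preferred origin (Example~\ref{e:origin}). One can instead use the coordinates of a rotationless power, and Corollary~\ref{c:mean} says exactly when these suffice. The rotation cannot be omitted, since every element of finite order has $\partial G$ as its only principal set. Guerch's theorem shows that it can be omitted within $\mathrm{IA}_n(\Z/3\Z)$; we do not reprove that fact. Finally, Example~\ref{e:torsion} shows that the theorem fails for a virtually free group with no non-trivial finite normal subgroup.

The proof keeps two ideas of \cite{FH}: induction over invariant free factors, and the use of leaf segments with long overlaps. The analysis of fixed points in section~\ref{s:periodic} is also modelled on that paper. We do not use the completely split train track maps on which \cite{FH} relies. Instead we show that the H\"older exponent of Levitt and Lustig \cite{LL1} defines a homomorphism on the stabilizer of any boundary point, and that it is positive at recurrent attracting points outside the one-ended free factors. This lets us do the induction on free factors that are invariant under $\phi$, without knowing that $\psi$ preserves them.

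\section{Preliminaries}

Throughout, $G$ is a non-elementary torsion-free hyperbolic group and $\bar G=G\cup\partial G$. Outer automorphisms are written in lower case and their representatives in upper case. We use the same symbol for an automorphism and for its extension to $\bar G$, and we write $i_g$ for $x\mapsto gxg^{-1}$. The set of all representatives of positive powers of $\phi$ is $\M(\phi)$.

\subsection{Fixed Points at Infinity}\label{s:infinity}

If $H$ and $H'$ are quasiconvex subgroups then so is $H\cap H'$, and $\partial(H\cap H')=\partial H\cap\partial H'$. The fixed subgroup $\Fix(\Phi)$ of an automorphism is quasiconvex \cite{Ne}. A point of $\partial G$ is \emph{rational} if it is an endpoint $c^\pm$ of some $c\ne1$. Otherwise it is \emph{irrational}, and its stabilizer in $G$ is trivial. The following two facts are used constantly.
\begin{itemize}
\item[(B1)] An automorphism that fixes $c^+$ fixes $c$.
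\item[(B2)] If $\Phi$ and $i_g\Phi$ both fix $P\in\partial G$ and $g\neq 1$, then $P=g^\pm$. In particular, two representatives of one outer automorphism that fix a common irrational point are equal.
\end{itemize}

Fix $P\in\partial G$ and a geodesic ray $\gamma$ from $1$ to $P$ in a Cayley graph. For $Q\in\bar G\setminus\{P\}$ let $b(Q)$ be the Gromov product $(Q\cdot P)_1$. Suppose that $\Phi$ fixes $P$ and put $t(s)=|\Phi(\gamma(s))|$ for integers $s\ge0$. Since $\Phi$ is a quasi-isometry, $\Phi(\gamma(s))$ is at bounded distance from $\gamma(t(s))$, the increments of $t$ are bounded, and $b(\Phi Q)-t(\lfloor b(Q)\rfloor)$ is bounded. Moreover there is $C=C(\Phi)$ such that
\begin{equation}\label{eq:monotone}
b(Q)\le b(Q')\ \Longrightarrow\ b(\Phi Q)\le b(\Phi Q')+C.
\end{equation}
For free groups the next lemma is in \cite{GJLL}.

\begin{lemma}\label{l:types}
As $Q\to P$, the difference $b(\Phi Q)-b(Q)$ is bounded, tends to $+\infty$, or tends to $-\infty$. It is bounded if and only if $P\in\partial\Fix(\Phi)$.
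\end{lemma}

\begin{proof}
If $t(s)-s$ tends to neither $+\infty$ nor $-\infty$, it is bounded along a sequence $s_k\to\infty$. Put $g_k=\gamma(s_k)$. After passing to a subsequence, $g_k^{-1}\Phi(g_k)$ is constant. Then $g_kg_1^{-1}\in\Fix(\Phi)$, so $P\in\partial\Fix(\Phi)$. Conversely, if $P\in\partial\Fix(\Phi)$ then $\gamma$ stays at bounded distance from $\Fix(\Phi)$, and $t(s)-s$ is bounded.
\end{proof}

In the three cases we call $P$ \emph{neutral}, \emph{attracting} and \emph{repelling}. Rational fixed points are neutral by (B1). A fixed point that is not neutral is attracting if and only if $\Phi^kQ\to P$ for some $Q\ne P$. Hence the type is unchanged if we use another geometric model for $G$, pass to a positive power, or restrict to an invariant quasiconvex subgroup whose boundary contains $P$.

\begin{thm}[{\cite[Theorem~II]{LL2}}]\label{t:LL}
There is $q=q(G)\geq 1$ such that, for each $\Phi\in\Aut(G)$, every periodic point of $\Phi$ in $\bar G$ is fixed by $\Phi^q$, and $\Phi^{qk}(g)$ converges in $\bar G$ as $k\to\infty$ for every $g\in G$.
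\end{thm}

The \emph{Nielsen set} $S(\Phi)$ is the set of non-repelling fixed points of $\Phi^q$ in $\partial G$. It is the union of $\partial\Fix(\Phi^q)$ and a set of attracting points, and it is unchanged if $\Phi$ is replaced by a positive power. It is \emph{never empty}: for $g\neq1$, either $g$ is periodic and $g^\pm\in S(\Phi)$, or $\lim\Phi^{qk}(g)\in S(\Phi)$. For an automorphism of an infinite cyclic group, the Nielsen set is the whole boundary. If $H$ is quasiconvex and $\Phi$-invariant then $S(\Phi|H)=S(\Phi)\cap\partial H$.

\subsection{Free Factors and Recurrence}

We count $G$ among its own free factors. A free factor $A$ is quasiconvex, and $u\,\partial A\cap\partial A=\emptyset$ for $u\notin A$. The intersection of two free factors is a free factor of each. By Grushko's theorem, proper free factors have smaller rank (minimal number of generators), and there are finitely many isomorphism types of free factors. A non-trivial free factor is cyclic, one-ended, or a non-trivial free product.

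A point $P\in\partial G$ is \emph{recurrent} if there are $g_k\to P$, at bounded distance from a geodesic ray, with $g_k^{-1}P\to P$. A pair of distinct points $\{P,Q\}$ is \emph{birecurrent} if there are sequences $g_k\to P$ and $g'_k\to Q$ such that $g_k^{-1}\{P,Q\}$ and $(g'_k)^{-1}\{P,Q\}$ converge to $\{P,Q\}$. For example, $\{c^+,c^-\}$ is birecurrent.

\begin{lemma}\label{l:factor}
Let $A$ be a free factor and $P\in\partial A$. If $P$ is recurrent in $G$ then it is recurrent in $A$. If $\{P,Q\}$ is birecurrent in $G$ then $Q\in\partial A$ and $\{P,Q\}$ is birecurrent in $A$.
\end{lemma}

\begin{proof}
In both cases the $g_k$ lie at bounded distance from a ray to $P$, and hence from $A$. After passing to a subsequence, $g_k\in Au$ for a fixed $u$. Then $g_k^{-1}P\in u^{-1}\partial A$, which in the first case gives $u\in A$. In the second case $g_k^{-1}Q$ has the same limit points as $g_k^{-1}\in u^{-1}A$. Thus $\{P,Q\}\subset u^{-1}\partial A$, so $u\in A$ and $Q\in\partial A$. The same argument now applies to $g_k'$.
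\end{proof}

\subsection{Train Track Maps}

A \emph{free factor system} is the set of conjugacy classes of non-trivial vertex stabilizers of a minimal simplicial $G$-tree with trivial edge stabilizers. It is \emph{proper} if the tree is not a point.

\begin{proposition}\label{p:tt}
Suppose that $G$ is a non-trivial free product and that $\phi\in\Out(G)$. After replacing $\phi$ by a positive power, there is a minimal simplicial metric $G$-tree $T$, not a point, with trivial edge stabilizers, such that $\phi$ fixes the conjugacy class of each vertex stabilizer. There are maps $f_\Phi:T\to T$ for $\Phi\in\M(\phi)$ that send vertices to vertices and satisfy
\[
f_\Phi\, g=\Phi(g)f_\Phi,\qquad f_{i_g\Phi}=gf_\Phi,\qquad f_{\Phi\Psi}=f_\Phi f_\Psi,
\]
and one of the following holds.
\begin{itemize}
\item[{\rm(NEG)}] $T$ has one orbit of edges, all vertex stabilizers are non-trivial, and each $f_\Phi$ is an isometry.
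\item[{\rm(EG)}] There is $\lambda>1$ such that if $\Phi$ represents $\phi^k$ then $f_\Phi$ stretches each edge uniformly by $\lambda^k$ onto an embedded path, called a \emph{tile of level $k$}. Each tile contains at least three edges from every orbit. Any two edges of $T$ are joined by a chain of edges in which successive terms are either consecutive in some tile or share a vertex with non-trivial stabilizer.
\end{itemize}
\end{proposition}

\begin{proof}
Choose a maximal $\phi$-periodic proper free factor system $\F$ and pass to a power that fixes each of its elements. All powers of $\phi$ are then irreducible relative to $\F$. By \cite{BH,CT,FM} (see also \cite[Theorem~A]{Ly1}), $\phi$ is represented by a train track map $f$ with irreducible transition matrix on a tree $T$ realizing $\F$. Let $\lambda$ be the Perron--Frobenius eigenvalue. If $\lambda=1$ then $f$ is a simplicial automorphism. Pass to a power that preserves each orbit of edges and collapse all orbits but one to obtain (NEG).

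Suppose that $\lambda>1$ and give $T$ the Perron--Frobenius metric. The matrix is primitive. Otherwise a power of $f$ would preserve a proper $G$-invariant subforest with an unbounded component, and collapsing it would contradict the maximality of $\F$. After passing to a power, it remains only to check the last assertion of (EG).

The equivalence classes of edges under the chain relation are subtrees. They are unbounded, they form a single $G$-orbit, and $f$ maps each of them into one of them. Two classes meet in at most a vertex with trivial stabilizer. If there is more than one class, the bipartite tree dual to this covering of $T$ has trivial edge stabilizers and realizes a proper free factor system $\{[A]\}$, where $A$ is the stabilizer of a class. This system is strictly larger than $\F$, because $A$ acts cocompactly on an unbounded subtree. The free factor $\Phi(A)$ lies in a conjugate of $A$ and has the same rank, so it equals that conjugate. This contradicts the maximality of $\F$.
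\end{proof}

Each $f=f_\Phi$ is a quasi-isometry of $T$. It therefore has \emph{bounded cancellation}: $f([x,y])$ lies in a uniform neighborhood of $[f(x),f(y)]$, and similarly for rays. A \emph{direction} is a germ of a segment at a point and a \emph{turn} is a pair of distinct directions at the same point. Note that $G$ acts freely on directions. In case (EG), a path or turn is \emph{legal} if every $f_\Phi$ embeds it. Images of legal paths are legal, so $[f(x),f(y)]$ has no more illegal turns than $[x,y]$.

Equivariantly replace each vertex $v$ of $T$ with $G_v\ne1$ by a Cayley graph of $G_v$. The result is a graph $X$ on which $G$ acts freely and cocompactly, and in which the edges of $T$ are separating edges. Thus $\partial G$ is the disjoint union of the sets $\partial G_v$ and the set of ends of $T$. The automorphism $\Phi$ acts on ends as $f_\Phi$ does.

\subsection{One-Ended Groups}\label{s:oneended}

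A one-ended $G$ has a canonical JSJ tree \cite{Se,Bo}. A finite index subgroup of $\Out(G)$ acts trivially on its quotient graph and on its rigid vertex groups, and acts by mapping classes on its surface vertex groups \cite{Le}. Cutting the surfaces along the reducing curves of $\phi$ gives the following standard refinement; compare \cite[Section~3]{CHHL}. Surfaces need not be orientable.

\begin{proposition}\label{p:jsj}
Suppose that $G$ is one-ended and that $\phi\in\Out(G)$. After replacing $\phi$ by a positive power, the action of $G$ on some minimal simplicial tree $T$, possibly a point, extends to $\M(\phi)$ and has the following properties.
\begin{enumerate}
\item Vertex stabilizers are quasiconvex and edge stabilizers are infinite cyclic. Each edge joins a vertex with maximal cyclic stabilizer to one with non-elementary stabilizer. Distinct cyclic vertices have distinct stabilizers.
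\item $\phi$ acts trivially on $T/G$. On each non-elementary $G_v$ it induces either the trivial outer automorphism or a pseudo-Anosov mapping class. In the latter case $G_v=\pi_1(\Sigma)$, where $\Sigma$ is a subsurface of a JSJ surface, and the incident edge groups are boundary subgroups.
\item The size of $T/G$ and the Euler characteristics of the surfaces are bounded in terms of $G$.
\end{enumerate}
\end{proposition}

We speak of \emph{trivial} and \emph{pseudo-Anosov} vertices. Each point of $\partial G$ is an end of $T$ or lies in some $\partial G_v$ \cite[Section~1]{Bo}. An irrational point lies in at most one $\partial G_v$.

At a trivial vertex the Nielsen sets are $\partial G_v$ and pairs $\{c^\pm\}$. At a pseudo-Anosov vertex, let $\Lambda\subset\Sigma$ be the attracting geodesic lamination. By a \emph{region} we mean the set of ideal points of a complementary component of its lift to the universal cover. Each region has at least three points, and the endpoints of each lifted boundary curve lie in a region. We use the following classical facts \cite{HT,Mc}.
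\begin{itemize}
\item[(N1)] Each region is a Nielsen set. Every other Nielsen set is a single point, or the pair of endpoints of a leaf or of a lifted boundary curve. These pairs are birecurrent.
\item[(N2)] The attracting points of a region are the endpoints of its boundary leaves. The numbers of orbits of regions and of such points are bounded in terms of $\chi(\Sigma)$.
\item[(N3)] The stabilizer of $\Lambda$ in the mapping class group of $\Sigma$ is virtually cyclic.
\end{itemize}

\section{Principal Sets}\label{s:principal}

\subsection{Definitions}

\begin{definition}
For $\Phi\in\M(\phi)$, the set $S(\Phi)$ is a \emph{principal set} of $\phi$ if it has at least three points or is a pair that is not birecurrent. A \emph{line} is a $G$-orbit of ordered pairs of distinct points of $\partial G$. It is \emph{principal} if it is represented by two points of one principal set. The group $\Out(G)$ acts on lines, and $\A(\phi)$ is the subgroup that fixes each principal line of $\phi$. The \emph{rotation} of $\phi$ is its action on its principal lines. We say that $\phi$ is \emph{rotationless} if $\phi\in\A(\phi)$.
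\end{definition}

All positive powers of $\phi$ have the same principal sets, and these sets are permuted by $G$ and by $\M(\phi)$.

A principal set $S=S(\Phi)$ contains an irrational point, since either it contains an attracting point or $\Fix(\Phi^q)$ is non-elementary. By (B2), any one irrational point of $S$ determines $\Phi$ up to common positive powers, and so determines $S$. In particular it makes sense to speak of the attracting points of $S$. Also by (B2), the stabilizer of $S$ in $G$ is $\Fix(\Phi^q)$, and two distinct principal sets that meet do so in a pair $\{c^\pm\}$. We call such sets \emph{adjacent}.

If $A$ is a $\Phi$-invariant free factor then, by Lemma~\ref{l:factor}, $S(\Phi|A)$ is principal in $A$ only if $S(\Phi)$ is principal in $G$. The same lemma shows that a Nielsen set that meets both $\partial A$ and its complement is principal.

\subsection{Principal Sets and Periodic Points}\label{s:periodic}

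For the next two lemmas, $T$ is as in Proposition~\ref{p:tt}, $\Phi\in\M(\phi)$ and $f=f_\Phi$. A point $y\in T$ \emph{moves toward} a point or end $z$ if $f(y)\ne y$ and the paths from $y$ to $f(y)$ and to $z$ have the same initial direction. By continuity of $f$, as in \cite[Lemma~3.16]{FH}, we have:
\begin{itemize}
\item[$(*)$] If an arc contains no fixed point, then at least one of its endpoints moves toward the other.
\end{itemize}

\begin{lemma}\label{l:motion}
\begin{enumerate}
\item Let $R\subset T$ be a ray converging to an end $P$ that is fixed by $\Phi$. If $P$ is attracting then all points far out on $R$ move toward $P$. If $P$ is repelling then no point far out on $R$ is fixed or moves toward $P$. If $P$ is neutral then $d(y,f(y))$ is bounded on $R$.
\item If $f$ has no periodic point then $S(\Phi)$ is not principal.
\end{enumerate}
\end{lemma}

\begin{proof}
The edges $e$ of $R$ lie on a geodesic ray of $X$ and separate $X$. By equivariance, the edges of $f(e)$ are uniformly close in $X$ to the image of $e$ under a $\Phi$-equivariant quasi-isometry of $X$. Item (1) therefore follows from Lemma~\ref{l:types}.

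For (2), replace $\Phi$ by $\Phi^q$. Starting from a vertex, repeatedly cross the edge along which the current vertex moves. As $f$ has no fixed point, no edge is crossed in both directions. So this traces a ray whose points move toward its end $P$. By $(*)$, every point of $T$ moves toward $P$. By (1), no end other than $P$ is attracting. No $\partial G_v$ contains a fixed point, since $v$ would then be fixed. Finally, $\Fix(\Phi)$ commutes with $f$ and so fixes $P$. Thus $S(\Phi)$ is either $\{P\}$ or a pair $\{c^\pm\}$.
\end{proof}

Assume (EG). Suppose that $d$ is a direction fixed by $f^k$. The images of a short segment in the direction $d$ under powers of $f^k$ increase to a legal ray $R_d$, the \emph{eigenray} of $d$. Denote its end by $P_d$. Each finite subpath of $R_d$ lies in a tile, and $R_d$ contains translates of every tile arbitrarily far out.

\begin{lemma}\label{l:eigenrays}
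Assume {\rm(EG)} and that $f$ has a periodic point.
\begin{enumerate}
\item For each periodic direction $d$, the end $P_d$ is a recurrent attracting point of $S(\Phi)$.
\item Every attracting point of $S(\Phi)$ that is an end of $T$ has the form $P_d$.
\item If $f$ has two periodic points then there is a periodic direction at each periodic point.
\item At a periodic point with trivial stabilizer there are periodic directions $d\neq d'$ such that $\{P_d,P_{d'}\}$ is birecurrent.
\end{enumerate}
\end{lemma}

\begin{proof}
We pass to powers of $f$ freely. The point $P_d$ is attracting by Lemma~\ref{l:motion}(1). An initial segment $\sigma$ of $R_d$ has a translate $g\sigma$ far out in $R_d$, and we may take it to be oriented toward $P_d$. Indeed, if it is not, choose an initial segment containing both $\sigma$ and $g\sigma$. A translate of this longer segment far out in $R_d$ contains translates of $\sigma$ with both orientations. Letting $\sigma$ exhaust $R_d$ proves recurrence and hence (1).

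Let $P$ be as in (2). By Lemma~\ref{l:motion}(1), a ray from a fixed point to $P$ has a last fixed point $x$. By $(*)$, all points of $(x,P)$ move toward $P$. So the initial direction $d$ of $[x,P)$ is fixed. All points of $R_d\setminus\{x\}$ move toward $P_d$, so the two rays cannot diverge. Thus $P=P_d$.

For (3), suppose that $x\neq y$ are fixed, and let $\sigma_1,\dots,\sigma_m$ be the maximal legal segments of $[x,y]$ in order. Tightening $f([x,y])$ gives $[x,y]$ as a concatenation of subpaths of the legal paths $f(\sigma_i)$. Counting illegal turns shows that these subpaths are the $\sigma_i$. Thus $\sigma_1\subset f(\sigma_1)$, and the initial direction of $[x,y]$ is fixed.

For (4), note that the point lies in the interior of a tile and has finitely many turns. So some periodic turn $\{d,d'\}$ at this point is crossed by a tile. Every finite subpath of the line $R_d\cup R_{d'}$ then lies in a tile, and so has translates far out in both halves.
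\end{proof}

\begin{lemma}\label{l:hyperbolic}
Let $T$ be as in Proposition~\ref{p:jsj}. If $\Phi\in\M(\phi)$ acts hyperbolically on $T$ then $S(\Phi)$ is not principal.
\end{lemma}

\begin{proof}
Let $P^+$ and $P^-$ be the forward and backward ends of the axis. These are the only periodic points of $\Phi$ in $\partial G$. The points of the sets $\partial G_v$ are dense and converge to $P^+$ under iteration, so $P^-$ is not attracting. Either $S(\Phi)=\{P^+\}$, or $\Fix(\Phi^q)\ne1$ and $S(\Phi)$ is a pair $\{c^\pm\}$.
\end{proof}

The next lemma extends \cite[Remark~3.2]{FH}.

\begin{lemma}\label{l:rational}
If $c\neq1$ and the conjugacy class of $c$ is $\phi$-periodic, then $c^\pm$ lie in a principal set of $\phi$.
\end{lemma}

\begin{proof}
We use induction on the rank of $G$. Pass to the power of $\phi$ given by Proposition~\ref{p:tt} or~\ref{p:jsj}, and choose $\Phi\in\M(\phi)$ that fixes $c$. It suffices to find a third point in $S(\Phi')$ for some $\Phi'=i_c^{\,l}\Phi^k$ with $k\ge1$.

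Suppose first that $G$ is a free product. If $c\in G_v$ and $G_v$ is not cyclic, apply the inductive hypothesis to $G_v$. If $c\in G_v$ and $G_v$ is cyclic, then there are finitely many $\langle c\rangle$-orbits of directions at $v$. So some $f_{\Phi'}$ fixes a direction $d$ at $v$. In case (EG) the third point is $P_d$. In case (NEG) it is any point of $S(\Phi'|G_w)$, where $w$ is the other endpoint of the edge determined by $d$.

If $c$ is hyperbolic in $T$ with axis $L$, we claim that some $f_{\Phi'}$ has a fixed point $x$. In case (NEG), $f_\Phi$ translates $L$ and some $f_{\Phi'}$ fixes $L$ pointwise. In case (EG), $L$ is not legal because the translation length of $c$ is preserved. Counting illegal turns modulo $\langle c\rangle$ shows that each maximal legal segment of $L$ lies in the image of a maximal legal segment. There are finitely many such segments modulo $\langle c\rangle$, so $\sigma\subset f_{\Phi'}(\sigma)$ for one of them and for some $\Phi'$. This proves the claim. We take $x$ to be a vertex in case (NEG). The third point lies in $S(\Phi'|G_x)$ if $G_x\ne1$, and is given by Lemma~\ref{l:eigenrays}(4) otherwise.

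Now suppose that $G$ is one-ended. If $c$ is hyperbolic in $T$ then some $\Phi'$ fixes its axis pointwise, and $S(\Phi')$ contains the boundary of an edge group. Otherwise we may replace $c$ by a power that fixes a non-elementary vertex $v$. If $v$ is trivial then $\partial G_v$ lies in a principal set. If $v$ is pseudo-Anosov then $c$ is peripheral, for otherwise $v$ is the only vertex fixed by $c$ and $\Phi|G_v$ fixes a non-peripheral element. So $c^\pm$ lie in a region.
\end{proof}

\subsection{Rotationless Iterates}

We count attracting ends by the method of \cite{GJLL}, using the following index inequality. It is due to Gaboriau and Levitt \cite{GL} for free groups and to Horbez \cite[Section~4]{Ho} for free products. Suppose that $G=G_1*\dots*G_k*F_l$ acts minimally on an $\R$-tree with trivial arc stabilizers, and that each $G_i$ fixes a point. Let $\operatorname{rk}$ denote Kurosh rank, and let $\nu(x)$ be the number of $G_x$-orbits of directions at $x$. Then
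\[
\sum\bigl(2\operatorname{rk}(G_x)+\nu(x)-2\bigr)\le 2(k+l)-2,
\]
where the sum is over the orbits of branch points. Each term is at least $\nu(x)/3$. So there are fewer than $6(k+l)$ orbits of directions at branch points.

\begin{lemma}\label{l:ends}
Assume {\rm(EG)} and let $r$ be the rank of $G$. There are at most $6r$ orbits of ends of $T$ that are attracting points of principal sets.
\end{lemma}

\begin{proof}
Let $f$ represent $\phi$. The pseudo-metric $\lim\lambda^{-k}d(f^k(x),f^k(y))$ defines the usual minimal limit $\R$-tree $T_\infty$. The quotient map $\pi:T\to T_\infty$ is equivariant and is isometric on legal paths. It has bounded cancellation, say with constant $C$. Each $f_\Phi$ induces an expanding homothety $H_\Phi$ of $T_\infty$.

Arc stabilizers in $T_\infty$ are trivial. Indeed, suppose that $g\ne 1$ fixes an arc. After applying a power of a homothety, we may assume that $g$ fixes $\pi([y,y'])$ pointwise for a legal path $[y,y']$ of length greater than $2C$. The images of $[y,gy]$ and $[y',gy']$ lie within $C$ of $\pi(y)$ and $\pi(y')$ respectively. So the middle part of $[y,y']$ lies in $g[y,y']$. As $\pi$ is injective on $[y,y']$, this middle part is fixed by $g$, which is impossible.

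Let $P$ be an attracting end in a principal set $S(\Phi)$. By Lemmas~\ref{l:motion} and~\ref{l:eigenrays}, $P=P_d$ for some periodic direction $d$. The ray $\pi(R_d)$ starts at the unique fixed point $\xi$ of $H_\Phi$ and depends only on $P$. Let $\delta(P)$ be its initial direction.

We claim that $\delta$ is injective. Suppose that $\delta(P_d)=\delta(P_{d'})$. Choose representatives $\Phi,\Phi'$ of the same power of $\phi$ that fix $d,d'$ respectively. Then $H_\Phi$ and $H_{\Phi'}$ agree on an arc, so $\Phi=\Phi'$, and therefore $\pi(R_d)=\pi(R_{d'})$. Take $y\in R_d$ and $y'\in R_{d'}$ far out with $\pi(y)=\pi(y')$. If $P_d\ne P_{d'}$, then $[y,y']$ contains a point $z$ that does not depend on $y$. But $\pi(z)$ is within $C$ of $\pi(y)$, which tends to infinity. This proves the claim.

It remains to see that $\xi$ is a branch point. If $\Fix(\Phi^q)\neq1$, or if $f_\Phi$ has a periodic vertex with non-trivial stabilizer, then $\xi$ has infinite stabilizer and hence infinitely many directions. Otherwise $S(\Phi)$ consists of attracting ends and contains a birecurrent pair by Lemma~\ref{l:eigenrays}(4). Being principal, it has at least three points, and these give three directions at $\xi$.
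\end{proof}

\begin{thm}\label{t:finite}
There are constants $N_G$ and $K_G$ such that the following hold for all $\phi\in\Out(G)$.
\begin{enumerate}
\item There are at most $N_G$ orbits of principal sets, and at most $N_G$ orbits of attracting points in principal sets.
\item $\phi^{K_G}$ is rotationless.
\end{enumerate}
\end{thm}

\begin{proof}
We prove (1) by induction on the rank $r$ of $G$. We may replace $\phi$ by a power. Let $S=S(\Phi)$ be principal.

Suppose that $G$ is a free product, and let $N'\ge2$ be a bound that works for all proper free factors. In $T$ there are at most $r$ orbits of vertices with non-trivial stabilizer, and at most $2r$ orbits of directions at such vertices. By Lemma~\ref{l:motion}(2), $f_\Phi$ has a periodic point.

If $f_\Phi$ has no periodic direction then it has only one periodic point, which is a vertex $v$ with $G_v\ne1$, and $S$ contains no attracting end. This is clear in case (NEG) and follows from Lemma~\ref{l:eigenrays} in case (EG). The group $\Fix(\Phi^q)$ fixes $v$, so $S\subset\partial G_v$ and $S$ is principal for $\phi|G_v$. Such $S$ account for at most $rN'$ orbits of each kind.

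If $f_\Phi$ has a periodic direction then it has one at every periodic vertex. A periodic direction determines $\Phi$ up to common powers, because $G$ acts freely on directions. Hence there are at most $2r$ orbits of pairs $(S,v)$ with $S$ of this type and $S\cap\partial G_v\neq\emptyset$. Each pair contributes at most $N'$ orbits of attracting points in $\partial G_v$. In case (NEG), every such $S$ occurs in a pair, and $S$ has no attracting end by Lemma~\ref{l:motion}(1). In case (EG), every such $S$ contains an attracting end, and Lemma~\ref{l:ends} applies. This proves (1) for free products.

Suppose that $G$ is one-ended. By Lemma~\ref{l:hyperbolic}, the $\Phi$-periodic points of $T$ form a non-empty subtree $Y$. Each point of $S$ is an end of $Y$ or lies in $\partial G_v$ for some $v\in Y$. For each edge $e\subset Y$ the two points of $\partial G_e$ are neutral, and so the ends of $Y$ are neutral too. Call $v\in Y$ \emph{active} if $S\cap\partial G_v$ has at least three points. In that case $S\cap\partial G_v$ is either $\partial G_v$ or a region, and it determines $S$. By Proposition~\ref{p:jsj}(3) and (N2), it suffices to show that there is an active vertex and that all attracting points of $S$ lie in the boundaries of active vertex groups.

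If $Y$ is a single vertex, then it is active by (N1) and the description of Nielsen sets at trivial vertices. Otherwise each inactive non-elementary $v\in Y$ meets exactly one edge $e$ of $Y$, and $S\cap\partial G_v=\partial G_e$ contains no attracting point. If no vertex were active then $Y$ would be a star about a cyclic vertex, and $S=\{c^\pm\}$ would not be principal. This completes the proof of (1).

For (2), it suffices to find for each principal $S=S(\Phi)$ a bounded power of $\phi$ with a representative that fixes $S$ pointwise. If $S$ has an attracting point then, by (1), some $\phi^j$ with $j\le N_G$ has a representative $\Psi$ that fixes this point. Then $S=S(\Psi)$, and $\Psi^q$ fixes $S$.

Otherwise $S=\partial H$, where $H=\Fix(\Phi^q)$. Some $\phi^j$ with $j\le N_G$ has a representative $\Psi$ that preserves $S$, and hence $H$. Positive powers of $\Psi$ and $\Phi^q$ differ by an inner automorphism that preserves $S$, so $\Psi|H$ has finite order in $\Out(H)$. By a theorem of Shor, proved in \cite[Section~10]{LL2}, fixed subgroups of automorphisms of $G$ fall into finitely many isomorphism classes. Also, $\Out(H)$ is virtually torsion-free; see for example \cite[Theorem~1.1]{Gu2}. So the order of $\Psi|H$ in $\Out(H)$ is bounded in terms of $G$.
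\end{proof}

\begin{remark}\label{r:LL}
If $P$ and $gP$ are attracting fixed points of $\Phi$ then $g\in\Fix(\Phi)$, because $P$ is irrational. So the number of $\Fix(\Phi)$-orbits of attracting fixed points of $\Phi$ is at most $\max(N_G,2)$. The existence of such a bound is the question from \cite{LL2} mentioned in the introduction.
\end{remark}

\section{Expansion Factors and Twist Coordinates}\label{s:coordinates}

\subsection{The Expansion Factor Homomorphism}

Fix $P\in\partial G$ and recall the function $b$ from section~\ref{s:infinity}. If $P$ is attracting for $\Phi$, choose $Q\ne P$ with $\Phi^kQ\to P$ and set
\[
\EF_P(\Phi)=\limsup_{k\to\infty}\frac1k\log b(\Phi^kQ)\in[0,\infty).
\]
For free groups this is the logarithm of the exponent studied in \cite{LL1}. Set $\EF_P(\Phi)=0$ if $P$ is neutral, and $\EF_P(\Phi)=-\EF_P(\Phi^{-1})$ if $P$ is repelling.

\begin{lemma}\label{l:hom}
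$\EF_P$ is independent of the choices and is a homomorphism from the stabilizer of $P$ in $\Aut(G)$ to $\R$. It is unchanged by restriction to an invariant quasiconvex subgroup whose boundary contains $P$.
\end{lemma}

\begin{proof}
The automorphisms for which $P$ is neutral form a normal subgroup of the stabilizer. Those for which $P$ is attracting form a conjugation invariant semigroup, which is stable under multiplication by neutral elements. So there is a bi-invariant total preorder on the stabilizer in which $\Phi<\Psi$ if and only if $P$ is attracting for $\Psi\Phi^{-1}$.

For $\Phi>1$, write $E(\Phi,Q)$ for the limit superior above. Since $b$ changes by a bounded factor under $\Phi^{\pm1}$ near $P$, we have $E(\Phi^m,Q)=mE(\Phi,Q)$. Also $E(\Phi,\Phi Q)=E(\Phi,Q)$. Suppose that $1<\Phi<\Psi$. Then $b(\Psi Q)-b(\Phi Q)\to\infty$ as $Q\to P$. By \eqref{eq:monotone} there is $s_0$ such that
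\[
b(Q')\ge b(Q)\ge s_0\ \Longrightarrow\ b(\Psi Q')\ge b(\Phi Q)\ge s_0 .
\]
Hence $E(\Psi,Q')\ge E(\Phi,Q)$ for all $Q$ and $Q'$ for which these are defined. Applying this to $\Phi^m<\Phi^{m+1}$ and letting $m\to\infty$ shows that $E(\Phi,Q)$ is independent of $Q$. If $1<\Phi\le\Psi$, applying it to $\Phi^m<\Psi^{m+1}$ shows that $\EF_P(\Phi)\le\EF_P(\Psi)$. So $\EF_P$ is homogeneous and order preserving. Gromov products in different models, or in a quasiconvex subgroup, are comparable, which gives the remaining independence statements.

Additivity follows by H\"older's classical argument. Given $\Phi$ and $\Psi$, let $\Omega$ be the largest of $\Phi^{\pm1},\Psi^{\pm1}$. We may assume that $\Omega>1$. For $m\ge1$ choose integers $k,l$ with $\Omega^k\le\Phi^m\le\Omega^{k+1}$ and $\Omega^l\le\Psi^m\le\Omega^{l+1}$. By bi-invariance, $(\Phi\Psi)^m$ lies between $\Phi^m\Psi^m$ and $\Psi^m\Phi^m$, and so between $\Omega^{k+l}$ and $\Omega^{k+l+2}$. Thus
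\[
|\EF_P(\Phi\Psi)-\EF_P(\Phi)-\EF_P(\Psi)|\le 2\EF_P(\Omega)/m
\]
for all $m$.
\end{proof}

An attracting point can have expansion factor zero. The next two results show that this does not happen at the points that we need.

\begin{proposition}\label{p:recurrent}
Suppose that $P$ is recurrent and does not lie in the boundary of a one-ended free factor. If $\Theta\in\Aut(G)$ fixes $P$ and $\EF_P(\Theta)=0$, then $P$ is neutral for $\Theta$.
\end{proposition}

\begin{proof}
After inverting $\Theta$ if necessary, we assume that $P$ is attracting and prove that $\EF_P(\Theta)>0$. There is a unique smallest free factor $B$ with $P\in\partial B$, and it is $\Theta$-invariant. It is not cyclic, because $P$ is irrational, and it is not one-ended. By Lemmas~\ref{l:factor} and~\ref{l:hom} we may assume that $B=G$. Apply Proposition~\ref{p:tt} to $\theta$, replace $\Theta$ by the corresponding power, and put $h=f_\Theta$. By the choice of $B$, the point $P$ is an end of $T$. Let $R=[x_0,P)$ for some vertex $x_0$.

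\vspace{.05in}\noindent{\bf Step 1: $d(y,h(y))$ is unbounded on $R$.} Suppose that it is bounded by $D$. Let $g_k$ be as in the definition of recurrence. After passing to a subsequence, $g_k^{-1}$ converges to some $Q\ne P$. Choose $[y,z]\subset R$ so far out that each of its edges separates $Q$ from $P$, and so long that it contains an edge $e$ at distance more than $2D$ from $y$ and $z$. For large $k$ we have $[y,z]\subset g_k^{-1}R$.

Put $u_k=g_k^{-1}\Theta(g_k)$, so that $g_k^{-1}hg_k=u_kh$. Both $h$ and $u_kh$ move $y$ and $z$ by at most $D$. The edge $e$ lies in $[h(y),h(z)]$ at distance more than $D$ from its endpoints. So $u_ke$ lies in $[u_kh(y),u_kh(z)]$ at distance more than $D$ from its endpoints, and hence $u_ke\subset[y,z]$. As edge stabilizers are trivial, $u_k$ is constant along a subsequence. Along that subsequence $g_kg_1^{-1}\in\Fix(\Theta)$, so $P$ is neutral. This is a contradiction.

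An isometry that fixes $P$ has bounded displacement on $R$, so we are in case (EG).

\vspace{.05in}\noindent{\bf Step 2: $R$ has arbitrarily long legal subpaths.} Let $y\in R$ be far out. Let $x_1$ and $y'$ be the projections to $R$ of $h(x_0)$ and $h(y)$. By bounded cancellation, $d(h(y),y')$ is bounded. By Lemma~\ref{l:motion}(1), $y'$ lies beyond $y$. The path $[h(x_0),h(y)]$ contains $[x_1,y']$ and has no more illegal turns than $[x_0,y]$. So the number of illegal turns in $[y,y']$ is bounded independently of $y$. If legal subpaths of $R$ had bounded length, this would contradict Step~1.

\vspace{.05in}\noindent{\bf Step 3: exponential convergence.} By bounded cancellation there is a constant $C$ with the following property. If $Q$ is an end and $\sigma\subset[x_0,Q)$ is legal, then removing a segment of length $C$ from each end of $h(\sigma)$ leaves a legal subpath of $[x_0,\Theta Q)$. Choose a legal $\sigma\subset R$ of length greater than $2C/(\lambda-1)$. Choose an end $Q\neq P$ so close to $P$ that $\sigma\subset[x_0,Q)$ and $\Theta^kQ\to P$. By induction, $R\cap[x_0,\Theta^kQ)$ contains a legal path of length at least $\kappa\lambda^k$, for some constant $\kappa>0$. The edges of this path lie on the geodesics of $X$ from a base point to both $P$ and $\Theta^kQ$. Hence $\EF_P(\Theta)\ge\log\lambda>0$.
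\end{proof}

\begin{lemma}\label{l:pA}
Let $A$ be a one-ended $\phi$-invariant free factor, and let $V$ be a pseudo-Anosov vertex group for $\phi|A$. Suppose that $\Theta\in\Aut(G)$ fixes a region of $V$ pointwise, and that $\EF_P(\Theta)=0$ for an attracting point $P$ of this region. Then $\Theta$ is the identity on $V$.
\end{lemma}

\begin{proof}
Since $\Theta$ fixes the irrational point $P$, it preserves $A$ and the vertex group of the canonical JSJ tree of $A$ that contains $V$. It induces a mapping class of the corresponding surface. This mapping class preserves the lamination $\Lambda$, which is the accumulation set of a geodesic ray to $P$, and so preserves the subsurface $\Sigma$ that $\Lambda$ fills. Again because $P$ is fixed, $\Theta(V)=V$.

Choose $\Phi\in\M(\phi)$ that preserves $V$ and fixes $P$. By (N3) and (B2), $\Theta^m|V=\Phi^l|V$ for some $m\ge1$ and $l\in\Z$. Since $\Phi$ stretches the leaves of $\Lambda$ exponentially, $\EF_P(\Phi)>0$. Hence $l=0$ and $\Theta|V$ has finite order. It preserves or reverses the cyclic order on $\partial V$ and fixes at least three points. So it is the identity on $\partial V$, and hence on $V$ by (B1).
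\end{proof}

\subsection{Coordinates on $\A(\phi)$}

\begin{lemma}\label{l:lifts}
An element $\theta\in\Out(G)$ belongs to $\A(\phi)$ if and only if each principal set $S$ of $\phi$ is fixed pointwise by a representative $\Theta_S$ of $\theta$. This representative is unique. There is a finite set of principal lines whose pointwise stabilizer is $\A(\phi)$.
\end{lemma}

\begin{proof}
Choose an irrational $P\in S$. If $\theta\in\A(\phi)$ then for each $Q\in S\setminus\{P\}$ some representative fixes both $P$ and $Q$. These representatives coincide by (B2). This proves the first two assertions.

Let $H$ be the stabilizer of $S$. It is enough to let $Q$ range over the points $h^+$, for $h$ in a finite generating set of $H$, together with representatives of the $H$-orbits of attracting points of $S$. Indeed, an automorphism that fixes these points is the identity on $H$ by (B1), and so fixes $S$. By Theorem~\ref{t:finite}, finitely many $S$ and $Q$ suffice.
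\end{proof}

By uniqueness, $\theta\mapsto\Theta_S$ is a homomorphism and $\Theta_{gS}=i_g\Theta_Si_g^{-1}$.

\begin{definition}
Let $\theta\in\A(\phi)$. If $P$ is an attracting point of the principal set $S$, the \emph{expansion factor} of $\theta$ at $P$ is $\EF_P(\Theta_S)$. If $S$ and $S'$ are adjacent and $S\cap S'=\{c^\pm\}$ with $c$ not a proper power, then $\Theta_{S'}=i_c^{\,m}\Theta_S$ for some $m\in\Z$ by (B2). The \emph{twist coordinate} of $\theta$ at $(S,S',c)$ is $\tw_{S,S',c}(\theta)=m$.
\end{definition}

Expansion factors are homomorphisms by Lemma~\ref{l:hom}. Twist coordinates are homomorphisms because $\Theta_S$ fixes $c$. Both depend only on the $G$-orbit of the data that define them.

There are finitely many orbits of adjacent pairs. This follows from Theorem~\ref{t:finite} and the fact that, for quasiconvex $H$ and $H'$, only finitely many double cosets $HgH'$ have $H\cap gH'g^{-1}$ infinite. Choosing one representative from each orbit of data, we collect all the coordinates into one homomorphism
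\[
\omega:\A(\phi)\to\Z^k\times\R^l .
\]

\section{Recognition Theorem}

\begin{thm}[Recognition Theorem]\label{t:recognition}
Let $G$ be a non-elementary torsion-free hyperbolic group and let $\phi,\psi\in\Out(G)$ be arbitrary. Suppose that
\begin{enumerate}
\item $\psi(\ell)=\phi(\ell)$ for each principal line $\ell$ of $\phi$, so that $\phi^{-1}\psi\in\A(\phi)$;
\item the twist coordinates of $\phi^{-1}\psi$ vanish; and
\item the expansion factors of $\phi^{-1}\psi$ vanish.
\end{enumerate}
Then $\phi=\psi$. Each hypothesis is equivalent to finitely many of its instances.
\end{thm}

The last assertion was proved in the previous section. What remains is to show that $\omega$ is injective. Let $\theta\in\ker\omega$. Only the principal sets of $\phi$ are relevant from now on, so we may replace $\phi$ by a positive power whenever it is convenient. The vanishing of the twist coordinates says that
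\begin{equation}\label{eq:twist}
S\cap S'\neq\emptyset\ \Longrightarrow\ \Theta_S=\Theta_{S'} .
\end{equation}
We prove the following statement by induction on the rank of $A$. The case $A=G$ gives $\theta=1$.
\begin{itemize}
\item[$(\dagger)$] If $A$ is a non-trivial free factor whose conjugacy class is $\phi$-periodic, then $\theta$ has a representative $\Theta_A$ that is the identity on $A$ and that equals $\Theta_S$ for every principal set $S$ that meets $\partial A$.
\end{itemize}
Such a $\Theta_A$ is unique. If $A$ is not cyclic this is because it is the identity on $A$. If $A$ is cyclic it is because, by Lemma~\ref{l:rational}, some principal set meets $\partial A$. Hence $\Theta_{gAg^{-1}}=i_g\Theta_Ai_g^{-1}$.

If $A$ is cyclic then $(\dagger)$ follows from Lemma~\ref{l:rational}, \eqref{eq:twist} and (B1). So assume that $A$ is not cyclic and that $\phi$ fixes its conjugacy class.

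It suffices to find a representative $\Theta$ of $\theta$ that is the identity on $A$. To see this, let $S=S(\Phi)$ be a principal set that meets $\partial A$. If $S\cap\partial A$ contains an irrational point then $\Theta_S=\Theta$ by (B2). Otherwise it contains $c^+$ for some $c\in A$. Then $\Phi^q$ fixes $c$ and so preserves $A$. By Lemma~\ref{l:rational} applied to $\phi|A$, there is a principal set $S'$ that contains both $c^+$ and an irrational point of $\partial A$. So $\Theta_S=\Theta_{S'}=\Theta$.

Since $G$ has trivial center, it is enough in turn to find a representative that commutes with $i_g$ for all $g\in A$. Let $T$ be the $A$-tree given by Proposition~\ref{p:tt} or~\ref{p:jsj} for $\phi|A$. We treat the three cases in separate subsections. In the first two, the inductive hypothesis applies to the non-trivial vertex stabilizers $A_v$, and we write $\Theta_v$ for $\Theta_{A_v}$.

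\subsection{The NEG Case}

Let $[v,w]$ be an edge of $T$. There is one orbit of edges, so some $\Phi\in\M(\phi)$ preserves $A$ and fixes this edge. The set $S=S(\Phi)$ meets both $\partial A_v$ and $\partial A_w$, and is therefore principal. By the inductive hypothesis, $\Theta_v=\Theta_S=\Theta_w$. Thus $\Theta_v$ does not depend on $v$. Since $\Theta_{gv}=i_g\Theta_vi_g^{-1}$, it commutes with $i_g$ for all $g\in A$.

\subsection{The EG Case}

Let $\mathcal P$ be the set of ends of $T$ that are attracting points of principal sets of $\phi|A$. We first check that $\mathcal P\neq\emptyset$. Suppose that $A_v\neq1$ for some $v$. There are finitely many orbits of directions at $v$, so one of these directions, say $d$, is fixed by some $f_\Phi$. The Nielsen set of $\Phi$ contains $P_d$ and meets $\partial A_v$, so it is principal. If all $A_v$ are trivial then $A$ is free and all powers of $\phi|A$ are irreducible. In that case some Nielsen set has at least three attracting points; see \cite[Lemma~3.19 and the proof of Lemma~5.1]{FH}.

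Each $P\in\mathcal P$ lies in a unique principal set $S$ of $\phi$, and we put $\Theta_P=\Theta_S$. By Lemma~\ref{l:eigenrays}, $P$ is the end of an eigenray and is recurrent. It is not in the boundary of a one-ended free factor of $G$, since such a factor would lie in $A$ and fix a vertex of $T$. By hypothesis $\EF_P(\Theta_P)=0$. Proposition~\ref{p:recurrent} therefore gives
\[
P\in\partial\Fix(\Theta_P).
\]

Let $\X=\{\Theta_P:P\in\mathcal P\}$. The group $A$ acts on $\X$ by conjugation, with finitely many orbits by Theorem~\ref{t:finite}. For $\Theta\in\X$, the group $H_\Theta=A\cap\Fix(\Theta)$ is finitely generated and its boundary contains an end of $T$. So it has a minimal invariant subtree $T_\Theta\subset T$, on which it acts cocompactly. Let $L$ be a bound, valid for all $\Theta\in\X$, on the number of $H_\Theta$-orbits of oriented edges in $T_\Theta$. Each $P\in\mathcal P$ is an end of $T_{\Theta_P}$.

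\begin{lemma}\label{l:tiles}
Every tile lies in $T_\Theta$ for some $\Theta\in\X$. There is $k_0$ such that this $\Theta$ is unique for tiles of level at least $k_0$.
\end{lemma}

\begin{proof}
Fix $P\in\mathcal P$ and a subray $R\subset T_{\Theta_P}$ of its eigenray that starts at a vertex. The ray $R$ contains a translate of every tile, which proves existence.

Suppose that $\Theta\ne\Theta'$ and that $\sigma\subset T_\Theta\cap T_{\Theta'}$ is a long oriented edge path. Among any $L^2+1$ consecutive edges of $\sigma$ there are two that lie in the same $H_\Theta$-orbit and in the same $H_{\Theta'}$-orbit. Since edge stabilizers are trivial, a single $g\in H_\Theta\cap H_{\Theta'}$ carries one to the other. This $g$ is hyperbolic, its axis contains both edges, and it translates by at most $L^2$ edges. The group $H_\Theta\cap H_{\Theta'}$ is cyclic, because it centralizes the element $u\ne1$ with $\Theta'=i_u\Theta$. So all the elements $g$ obtained in this way have the same axis, and this axis contains all of $\sigma$ except at most $L^2$ edges at each end.

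Each initial segment of $R$ has a translate far from the ends of every tile of sufficiently high level. If uniqueness failed at arbitrarily high levels, then each initial segment of $R$ would lie in the axis of an element that translates toward $P$ by at most $L^2$ edges. Such an element is determined by the image of the first edge of $R$, so there are only finitely many. One of them would then have all of $R$ in its axis, and $P$ would be rational. This is impossible because $P$ is attracting.
\end{proof}

Let $f=f_\Phi$, where $\Phi$ represents $\phi|A$. Let $j$ be the number of orbits of directions at vertices of $T$, and put $k=j+k_0$. For an edge $e$, let $\Theta_e$ be the unique element of $\X$ with $f^k(e)\subset T_{\Theta_e}$. We claim that $\Theta_e$ is independent of $e$. By (EG) there are two cases to check.

If $e$ and $e'$ are consecutive in a tile then $f^k(e\cup e')$ lies in a tile. So $\Theta_e=\Theta_{e'}$ by Lemma~\ref{l:tiles}.

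Now suppose that $e$ starts at a vertex $v$ with $A_v\neq1$, and put $w=f^k(v)$. We show that $\Theta_e=\Theta_w$, which depends only on $v$. Let $e_1$ be the first edge of $f^j(e)$. By the choice of $j$, the orbit of the initial direction of $e_1$ is periodic under $f$. So this direction is fixed by some $f_{\Phi'}$, and $e_1$ begins an eigenray. Its image under $f^{k_0}$ is an eigenray $R_d$ based at $w$, and $R_d$ begins with the tile $f^{k_0}(e_1)\subset f^k(e)$.

The Nielsen set that contains $P_d$ meets $\partial A_w$, so it is principal. By the inductive hypothesis, $\Theta_{P_d}=\Theta_w$. The subtree $T_{\Theta_w}$ has $P_d$ as an end. It also contains $w$, because it is invariant under $A_w$ and $w$ is the only point that $A_w$ fixes. So $T_{\Theta_w}$ contains $R_d$, and in particular $f^{k_0}(e_1)$. The uniqueness in Lemma~\ref{l:tiles} gives $\Theta_e=\Theta_w$. This proves the claim.

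For $g\in A$ we have $\Theta_{ge}=i_{\Phi^k(g)}\Theta_e\,i_{\Phi^k(g)}^{-1}$. Hence the common value of the $\Theta_e$ commutes with $i_g$ for all $g\in A$.

\subsection{The One-Ended Case}

For each non-elementary vertex $v$ there is a representative $\Theta_v$ of $\theta$ that is the identity on $A_v$. If $v$ is trivial, take $\Theta_S$ for the principal set $S$ that contains $\partial A_v$. If $v$ is pseudo-Anosov, take $\Theta_S$ for a principal set that contains a region and apply Lemma~\ref{l:pA}. This representative is unique because $A_v$ is non-elementary.

If $e$ is an edge at $v$, then $\partial A_e$ lies in a principal set $S$ that contains either $\partial A_v$ or a region of $A_v$. By (B2), $\Theta_S=\Theta_v$. Now \eqref{eq:twist} shows that $\Theta_v=\Theta_{v'}$ whenever $v$ and $v'$ are adjacent to the same cyclic vertex. So $\Theta_v$ does not depend on $v$, and it commutes with $i_g$ for all $g\in A$. This completes the proof of $(\dagger)$ and of Theorem~\ref{t:recognition}. \qed

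\subsection{Consequences and Examples}

Since $\omega$ is injective, $\A(\phi)$ is torsion-free abelian. For free groups, a closely related group generated by rotationless elements is shown to be abelian in \cite{FH2}.

The coset $\phi\A(\phi)$ depends only on the principal sets and the rotation of $\phi$. Choose an origin $\phi_0$ in each such coset, taking $\phi_0=1$ for the trivial coset. Then the principal sets, the rotation and the vector $\omega(\phi_0^{-1}\phi)$ form a complete invariant on all of $\Out(G)$. Without choosing origins, one can define the \emph{mean coordinates} of $\phi$ to be $\omega(\phi^{K})/K$, where $K=K_G$.

\begin{cor}\label{c:mean}
\begin{enumerate}
\item Two elements $\phi,\psi\in\Out(G)$ have the same principal sets and mean coordinates if and only if $\phi^K=\psi^K$.
\item A rotationless element is determined, among rotationless elements, by its principal sets, twist coordinates and expansion factors.
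\item An arbitrary $\phi$ is determined by its principal sets, rotation and mean coordinates if and only if it commutes with $\A(\phi)$. If it does not, infinitely many elements share these invariants.
\end{enumerate}
\end{cor}

\begin{proof}
Items (1) and (2) follow from the injectivity of $\omega$. For (3), note that $\phi$ normalizes the abelian group $\A(\phi)$ and that $\phi^K\in\A(\phi)$. By (1), the elements with the same invariants as $\phi$ are the $\phi\theta$ with $\theta\in\A(\phi)$ and $(\phi\theta)^K=\phi^K$. This condition is equivalent to
\[
\prod_{i=0}^{K-1}\phi^{-i}\theta\phi^i=1 .
\]
If $\phi$ commutes with $\A(\phi)$, the equation reads $\theta^K=1$ and so $\theta=1$. Otherwise some commutator $\phi^{-1}\eta\phi\eta^{-1}$ with $\eta\in\A(\phi)$ is non-trivial, and each of its infinitely many powers is a solution.
\end{proof}

\begin{remark}\label{r:FH}
Suppose that $\phi,\psi\in\Out(F_n)$ satisfy the hypotheses of \cite[Theorem~5.3]{FH}. Axes and generic leaves are birecurrent. So each principal set $S$ of $\phi$ equals $\Fix_N(\Phi)$ for a principal automorphism $\Phi$ representing $\phi$ in the sense of \cite{FH}. By hypothesis $S$ also equals $\Fix_N(\Psi)$ for a principal automorphism $\Psi$ representing $\psi$. Thus $\phi,\psi\in\A(\phi)$, and their twist coordinates agree by hypothesis.

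An attracting point $P\in S$ is isolated in $S$, so it is attracting for $\Psi$ too. By \cite[Lemma~4.36]{FH}, it is the end of a ray obtained by iterating an edge in a completely split train track map for $\phi$. The number $\EF_P(\Phi)$ is the exponential growth rate of that edge. This is the logarithm of the largest Perron--Frobenius eigenvalue of an attracting lamination in the accumulation set of $P$, or zero if there is no such lamination. The same formula holds for $\Psi$, so the expansion factors agree. Hence \cite[Theorem~5.3]{FH} is a special case of Theorem~\ref{t:recognition}.
\end{remark}

Our first example shows that the coordinates in Theorem~\ref{t:recognition} have to be relative ones.

\begin{ex}\label{e:origin}
Let $F_4=\langle a,b,a',b'\rangle$. Let $\tau$ send $b$ to $ba$, let $\tau'$ send $b'$ to $b'a'$, and let both fix the other generators. Let $\sigma$ interchange $a$ with $a'$ and $b$ with $b'$. Put $\phi=\sigma\tau$ and $\psi=\tau\phi\tau^{-1}=\sigma\tau'$. Then $\phi^2=\psi^2=\tau\tau'$, while $\phi$ and $\psi$ differ on homology.

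The obvious map of the rose representing $\tau\tau'$ has a single Nielsen class of periodic points and only fixed and linear edges. By \cite[Corollary~3.17 and Lemma~4.36]{FH}, the principal sets are the translates of $\partial\langle a,bab^{-1},a',b'a'b'^{-1}\rangle$. The automorphism $\tau$ fixes this subgroup, so $\tau\in\A(\phi)$. Thus $\phi$ and $\psi$ have the same principal sets and rotation, and they are conjugate by an element that preserves every orbit of principal sets and of adjacent pairs. No numbers that are attached to these orbits naturally with respect to conjugation can distinguish them.
\end{ex}

The second example shows that the theorem fails when torsion is allowed.

\begin{ex}\label{e:torsion}
Let $G=(\langle z\rangle\times F_3)*\langle t\rangle$, where $z$ and $t$ have order two. This group is virtually free and has no non-trivial finite normal subgroup. Let $\Phi$ fix $z$ and $t$ and act on $F_3$ by an automorphism $\alpha$ with no periodic conjugacy classes. Let $\Theta$ fix $z$ and $t$ and send $x\in F_3$ to $z^{\epsilon(x)}x$, where $\epsilon:F_3\to\Z/2\Z$ is onto. Then $\theta\neq1$, because it acts non-trivially on homology.

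Consider the action of $\M(\phi)$ on the Bass--Serre tree. Hyperbolic elements do not give principal sets. An elliptic element with no periodic edge has its Nielsen set in a translate of $\partial F_3$. An element with a periodic edge has as its Nielsen set a translate of
\[
S(\Phi)=\partial\langle z,t\rangle\ \cup\ \langle z,t\rangle\cdot S(\alpha).
\]
All points of $S(\Phi)$ and of $\partial F_3$ are neutral fixed points of $\Theta$. So $\theta$ fixes every principal line of $\phi$, and its expansion factors vanish.

There are also no twist coordinates, because distinct principal sets are disjoint. Indeed, a point of a principal set in a translate of $\partial F_3$ has stabilizer of order two, and two representatives of one power of $\phi$ that fix it have the same square. The representatives of $\phi^k$ other than $\Phi^k$ that fix a point of $\partial\langle z,t\rangle$ are the $i_{zt}^{\,m}\Phi^k$ with $m\neq0$, and these are hyperbolic. Thus $\phi$ and $\psi=\phi\theta$ satisfy hypotheses (1)--(3) of Theorem~\ref{t:recognition}, but $\phi\neq\psi$.
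\end{ex}

\end{document}
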